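# A short proof of Chelkak's uniform estimates for discrete quadrilaterals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chelkak proved uniform two-sided estimates relating the cross-ratio, the random walk partition function and the extremal length of an arbitrary discrete quadrilateral. We give a short self-contained proof. Planarity is used to establish three elementary lemmas, and the rest is a one-dimensional argument on the boundary. No estimate for the random walk in discs or annuli is needed. The proof applies to every network in a disc with bounded vertex degrees, bounded face degrees and uniformly comparable weights.

## 1. Introduction

### Setting

Fix $\Delta\ge1$. A *disc network* is a finite connected graph with edge weights $w_e\in[\Delta^{-1},\Delta]$, embedded in a closed topological disc so that:

- it meets the boundary circle exactly in a set $\partial$ of $n\ge4$ vertices, each of degree one;
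- every vertex has degree at most $\Delta$;
- every face (component of the open disc minus the graph) is bordered by at most $\Delta$ edges.

The constants in $\lesssim$, $\gtrsim$, $\asymp$ and $O(1)$ depend only on $\Delta$, unless stated otherwise.

Let $U$ be the set of vertices outside $\partial$. It is connected. For $u\in U$ put $\mu_u=\sum_{v\sim u}w_{uv}$, and for $x\in\partial$ fix any $\mu_x\in[\Delta^{-1},\Delta]$. For distinct $x,y\in\partial$, the random walk partition function is
$$
Z(x,y)=\sum\frac{w_{u_0u_1}\cdots w_{u_{j-1}u_j}}{\mu_{u_0}\cdots\mu_{u_j}},
$$
summed over all walks $x=u_0,\dots,u_j=y$ with $u_1,\dots,u_{j-1}\in U$. When an argument of a kernel is a set, we sum over that set.

Write $[x,y]\subset\partial$ for the counterclockwise arc from $x$ to $y$, endpoints included. The extremal length between disjoint arcs $A$ and $C$ is
$$
L(A,C)=\sup_{g\ge0,\ g\not\equiv0}\frac{\big(\min_{\gamma}\sum_{e\in\gamma}g_e\big)^2}{\sum_e w_eg_e^2},
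$$
where $\gamma$ ranges over the paths from $A$ to $C$.

A *quadrilateral* consists of four distinct vertices $a,b,c,d\in\partial$ in counterclockwise order. Its sides are always denoted by
$$A=[a,b],\qquad B=[b,c],\qquad C=[c,d],\qquad D=[d,a].$$
Put
$$
Y=\left(\frac{Z(a,d)Z(b,c)}{Z(a,b)Z(c,d)}\right)^{1/2},\qquad Z=Z(A,C),\qquad L=L(A,C).
$$
Let $Y'=1/Y$, $Z'=Z(B,D)$ and $L'=L(B,D)$ be the same quantities for $(b,c,d,a)$.

**Theorem 1.** *The following holds for every quadrilateral in a disc network.*

*(i) If one of the six bounds*
$$
Y\le\mathrm{const},\quad Z\le\mathrm{const},\quad L\ge\mathrm{const},\quad Y'\ge\mathrm{const},\quad Z'\ge\mathrm{const},\quad L'\le\mathrm{const}
$$
*holds, then all of them hold. If one of the six quantities is of order $1$, then all of them are.*

*(ii) If these bounds hold, then*
$$Z\asymp Y\qquad\text{and}\qquad\log(1+Y^{-1})\asymp L.$$
*In particular, $\alpha_1e^{-\beta_1L}\le Z\le\alpha_2e^{-\beta_2L}$.*

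*All constants are positive and depend only on $\Delta$ and on the assumed bound.*

This contains the main theorem of Chelkak's paper [C, Theorem 7.1]. There, the network is a simply connected domain in an infinite straight-line plane graph $\Gamma$ with $w_e\ge\varpi_0$, $\mu_v\le\varpi_0^{-1}$ and all angles at most $\pi-\eta_0$. Each boundary edge is given its own endpoint. Cut the boundary edges at their midpoints. The polygon through these midpoints bounds a topological disc, and each face of the resulting network lies in a face of $\Gamma$. By the angle condition, a face of $\Gamma$ has at most $2\pi/\eta_0$ sides. We therefore get a disc network with $\Delta=\max(\varpi_0^{-2},2\pi/\eta_0)$ and the same $Y,Z,L$.

Theorem 1 follows in a few lines from the next result.

**Theorem 2.** *For every quadrilateral in a disc network,*
$$
Z\asymp\log(1+Y),\qquad LL'\asymp1,\qquad Z\lesssim L^{-1}\lesssim1+Z.
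$$

### Previous work and what is new

In the setting just described, these estimates are due to Chelkak [C]. They were applied to the FK-Ising model in [CDH]. The only earlier proof I know is that of [C], whose cornerstone is the factorization [C, Theorem 3.5]
$$
Z(a,[b,c])^2\asymp\frac{Z(a,b)Z(a,c)}{Z(b,c)}.\tag{1}
$$

That proof starts from exit-position and exit-time estimates in Euclidean discs. For general $\Gamma$, these were proved by Angel, Barlow, Gurel-Gurevich and Nachmias [ABGN] using heat kernel bounds. It then develops Harnack, Green function, Beurling and boundary decay estimates, and obtains (1) by a geometric analysis of conditioned walks in rough domains. The relation $LL'\asymp1$ is obtained by comparison with continuous extremal length, using conformal maps and distortion estimates.

The contribution here is a proof that needs none of these tools. The new step, in Section 3, deduces (1) from the elementary relation $LL'\asymp1$. We parametrize the boundary by harmonic measure from one boundary vertex, and the normalized boundary kernel becomes monotone. Cutting an arc into four quarters then gives the upper bound on this kernel. The upper bound and two test functions on the real line give the lower bound.

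As by-products, no geometric assumption on the drawing is needed, and we get the additive estimate of Lemma 7. We do not revisit the applications in [C] to surgery and to harmonic measure from interior points.

The facts in Section 2 are known, but we prove them. Beyond linear algebra and calculus, we use only the Jordan curve theorem, Tietze's extension theorem and the Poincaré–Miranda theorem. The last says that a continuous map $(V,W)$ from a square to $\mathbb R^2$ covers $[0,1]^2$ if $V$ equals $0$ and $1$ on one pair of opposite sides and $W$ equals $0$ and $1$ on the other pair.

## 2. Three elementary lemmas

### The boundary kernel

For a function $h$ on the vertices, put
$$
E(h)=\sum_{\text{edges }uv}w_{uv}(h(u)-h(v))^2,\qquad \mathcal Lh(u)=\sum_{v\sim u}w_{uv}(h(u)-h(v)).
$$
Then $E(h)=\sum_uh(u)\mathcal Lh(u)$, and every vertex set $S$ satisfies
$$
\sum_{u\in S}\mathcal Lh(u)=\sum_{u\in S,\ v\notin S,\ u\sim v}w_{uv}(h(u)-h(v)).\tag{2}
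$$

Let $\operatorname{cap}(A,C)$ be the minimum of $E(V)$ over all $V$ with $V|_A=0$ and $V|_C=1$. We have Duffin's identity [Du]
$$L(A,C)=1/\operatorname{cap}(A,C).$$
Indeed, such a $V$ gives a metric $g_{uv}=|V(u)-V(v)|$ in which all crossings have length at least $1$. Conversely, if all crossings have $g$-length at least $1$, then $V=\min(1,\operatorname{dist}_g(A,\cdot))$ is admissible and $E(V)\le\sum w_eg_e^2$.

For $v\in U$, let $G(\cdot,v)$ be the Green function: it vanishes on $\partial$, and $\mathcal LG(\cdot,v)=\mathbf 1_v$ on $U$. It is symmetric and positive on $U\times U$. For $x\in\partial$, let $x^\circ\in U$ be its neighbour and put $w_x=w_{xx^\circ}$. Define
$$
K(x,y)=w_xw_y\,G(x^\circ,y^\circ)\qquad(x,y\in\partial,\text{ possibly equal}).
$$
Expanding the inverse matrix $G$ as a sum over walks gives $Z(x,y)=K(x,y)/(\mu_x\mu_y)$ for $x\ne y$. Hence $Z\asymp K(A,C)$, and $Y$ is unchanged if it is defined using $K$.

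The extension of $f:\partial\to\mathbb R$ with least energy is the harmonic one, given by $\hat f(u)=\sum_yG(u,y^\circ)w_yf(y)$ for $u\in U$. Taking $f=1$ gives
$$
K(x,\partial)=w_x\le\Delta.\tag{3}
$$
For general $f$ it follows that
$$E(\hat f)=\sum_{x\in\partial}f(x)\,w_x\big(f(x)-\hat f(x^\circ)\big)=\sum_{x,y\in\partial}K(x,y)f(x)\big(f(x)-f(y)\big).$$
Symmetrizing, we obtain the discrete Douglas formula
$$
\operatorname{cap}(A,C)=\min_{f|_A=0,\ f|_C=1}\ \sum_{\{x,y\}\subset\partial}K(x,y)\big(f(x)-f(y)\big)^2\ \ge\ K(A,C).\tag{4}
$$

### Consequences of planarity

Since the graph is connected, the edges bordering any one face form a connected subgraph.

**Lemma 3.** *If $x,x'\in\partial$ are consecutive, then $K(x,y)\asymp K(x',y)$ for all $y\in\partial$. Also $K(x,x)\asymp1$.*

*Proof.* For $u,v\in U$ we have
$$\mu_uG(u,v)=\mathbf 1_{u=v}+\sum_{u'\sim u}w_{uu'}G(u',v).$$
Thus $G(u,v)\asymp G(u',v)$ for adjacent $u,u'\in U$. As $x$ and $x'$ lie on a common face, $x^\circ$ and $x'^\circ$ are joined in $U$ by at most $\Delta$ edges. This proves the first claim. The same equation gives $G(v,v)\gtrsim1$, which together with (3) proves the second. ∎

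Say that $a,b,c,d\in\partial$ are in *weak cyclic order* if they are in counterclockwise order, with cyclically adjacent entries allowed to coincide. In that case:

**(P)** Every path in $U$ from $a^\circ$ to $c^\circ$ meets every path in $U$ from $b^\circ$ to $d^\circ$.

For distinct $a,b,c,d$ this follows from the Jordan curve theorem. Otherwise the two paths share an endpoint.

The next lemma is the $2\times2$ case of total positivity for planar networks [CIM, F]. Compare [C, Lemma 4.1], which is also proved by the maximum principle.

**Lemma 4.** *If $a,b,c,d$ are in weak cyclic order, then*
$$
K(a,c)K(b,d)\le\min\{K(a,d)K(b,c),\ K(a,b)K(c,d)\}.
$$

*Proof.* By rotating the labels, it suffices to prove the first inequality. If it fails, there is a $\lambda>0$ for which $h=G(\cdot,c^\circ)-\lambda G(\cdot,d^\circ)$ satisfies $h(a^\circ)>0>h(b^\circ)$.

Let $S\subset U$ be the component of $\{h>0\}$ containing $a^\circ$. The right side of (2) is positive, whereas $\mathcal Lh\le0$ on $U\setminus\{c^\circ\}$. Hence $c^\circ\in S$. In the same way, $b^\circ$ is joined to $d^\circ$ inside $\{h<0\}$. This contradicts (P). ∎

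The third lemma corresponds to [C, Corollary 6.3]. We prove it directly. The second half adapts Besicovitch's area argument [B].

**Lemma 5.** *For every quadrilateral, $\operatorname{cap}(A,C)\operatorname{cap}(B,D)\asymp1$.*

*Proof.* Let $V$ and $W$ be the minimizers for $\operatorname{cap}(A,C)$ and $\operatorname{cap}(B,D)$.

*Upper bound.* We have $\mathcal LV=0$ off $A\cup C$, so $\sum_{x\in C}\mathcal LV(x)=E(V)$. Put
$$\rho(v)=\sum_{u\sim v}w_{uv}|V(u)-V(v)|.$$
Let $\gamma$ be a path from $B$ to $D$, and let $S$ be the set of vertices reachable from $C$ without visiting $\gamma\cap U$. Then $S\supset C$, and $S\cap A=\varnothing$ by (P). Every edge leaving $S$ ends on $\gamma$. So (2) gives $E(V)\le\sum_{v\in\gamma}\rho(v)$.

In the metric $g_{uv}=\rho(u)+\rho(v)$, every such $\gamma$ therefore has length at least $E(V)$. Bounded vertex degrees and weights give $\sum w_eg_e^2\lesssim E(V)$. Hence
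$$1/\operatorname{cap}(B,D)=L(B,D)\gtrsim E(V)=\operatorname{cap}(A,C).$$

*Lower bound.* Interpolate $V$ and $W$ linearly along the edges and along the circle arcs between consecutive boundary vertices. By Tietze's theorem, extend each function continuously into each face $Q$, keeping it between its minimum and maximum over the vertices of $Q$.

By the Poincaré–Miranda theorem, the image of the disc under $(V,W)$ covers $[0,1]^2$. The image of $\overline Q$ lies in a rectangle with sides $\operatorname{osc}_QV$ and $\operatorname{osc}_QW$, where $\operatorname{osc}=\max-\min$. Comparing areas,
$$
1\le\sum_Q\operatorname{osc}_QV\cdot\operatorname{osc}_QW\lesssim E(V)^{1/2}E(W)^{1/2}.
$$
The last step is Cauchy–Schwarz: $(\operatorname{osc}_QV)^2\le\Delta\sum(V(u)-V(v))^2$, summed over the edges bordering $Q$, and each edge borders at most two faces. ∎

From now on we work only on the boundary, using (3), (4) and Lemmas 3–5.

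## 3. The three-point estimate

Choose any boundary vertex as the *root*, and label $\partial$ counterclockwise by $0,1,\dots,n-1$, starting at the root. For $0\le x\le y\le n-1$, put
$$
m_x=K(0,x),\qquad m[x,y]=m_x+\dots+m_y,\qquad k(x,y)=\frac{K(x,y)}{m_xm_y}.
$$
This is the normalization of the Naïm kernel (see [Do]), with the base point on the boundary. We shall prove that
$$k(x,y)\asymp m[x,y]^{-2}.$$
This is the discrete counterpart of the kernel $(s-t)^{-2}$ of the half-plane, with the root at infinity.

Lemma 3 gives
$$
m_x\asymp m_{x+1},\qquad m_0\asymp m_{n-1}\asymp1.\tag{5}
$$
Lemma 4, applied to $(0,x,x',y)$ and then to $(0,x',y',y)$, gives
$$
k(x,y)\le k(x',y)\le k(x',y')\qquad\text{for }x\le x'\le y'\le y.\tag{6}
$$

We represent the vertex $x$ by the real interval $I_x=[t_x,t_x+m_x)$, where $t_x=\sum_{z<x}m_z$. These intervals lie end to end.

**Lemma 6 (upper bound).** *For every root and all $x<y$, we have $k(x,y)\lesssim m[x,y]^{-2}$.*

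*Proof.* Let $r=m[x,y]$, $x_0=x$ and $x_4=y$. For $i=1,2,3$, let $x_i$ be the vertex whose interval contains $t_x+ir/4$. Each of the four arcs $J_i=[x_{i-1},x_i]$ has $m$-mass at least $r/4$. By (6),
$$
k(x,y)\,\frac{r^2}{16}\le\min\{K(J_1,J_3),\,K(J_2,J_4)\}.
$$
If some $J_i$ is a single vertex, the minimum is at most $\Delta$ by (3). Otherwise $(x_0,x_1,x_2,x_3)$ is a quadrilateral, and $J_4\subset[x_3,x_0]$. Then (4) and Lemma 5 give
$$
K(J_1,J_3)K(J_2,J_4)\le\operatorname{cap}(J_1,J_3)\operatorname{cap}(J_2,[x_3,x_0])\lesssim1.\qquad∎
$$

This bound lets us use test functions on the real line in (4). Given a continuous $F:\mathbb R\to[0,1]$, define its *discretization* $f$ by letting $f(x)$ be the mean of $F$ over $I_x$. If $x<y$, then $|s-t|\le m[x,y]$ on $I_x\times I_y$. Lemma 6 and Jensen's inequality therefore give
$$
K(x,y)\big(f(x)-f(y)\big)^2\lesssim\int_{I_x}\!\int_{I_y}\left(\frac{F(s)-F(t)}{s-t}\right)^2dt\,ds.\tag{7}
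$$
We apply this first to a linear cutoff and then to a logarithmic one.

**Lemma 7.** *For every quadrilateral,*
$$K(A,C)\le\operatorname{cap}(A,C)\le K(A,C)+O(1).$$

*Proof.* The first inequality is in (4). For the second, we may assume $\operatorname{cap}(A,C)\ge1$. Then $K(B,D)\le\operatorname{cap}(B,D)\lesssim1$ by Lemma 5.

Put $B_0=B\setminus\{b,c\}$ and $D_0=D\setminus\{d,a\}$. We claim that there is a function $f:A\cup B\cup C\to[0,1]$, equal to $0$ on $A$ and $1$ on $C$, such that the pairs in $A\cup B\cup C$ that meet $B_0$ contribute $O(1)$ to the sum in (4).

This is trivial if $B_0$ is empty. Otherwise take $a$ as the root, and let $\ell$ be the length of the interval $J=\bigcup_{x\in B_0}I_x$. Let $F$ be $0$ to the left of $J$, $1$ to the right of $J$, and linear on $J$. Take $f$ to be its discretization. By (7), the contribution in question is at most a constant times
$$
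\int_J\int_{\mathbb R}\min\{\ell^{-2},(s-t)^{-2}\}\,dt\,ds=4.
$$
This proves the claim.

Now apply the claim to the quadrilateral $(c,d,a,b)$ and subtract the resulting function from $1$. This extends $f$ to $D_0$ so that the pairs in $C\cup D\cup A$ that meet $D_0$ also contribute $O(1)$.

Two kinds of pairs remain. Those inside $A\cup C$ contribute exactly $K(A,C)$. Those joining $B_0$ to $D_0$ contribute at most $K(B,D)\lesssim1$. The lemma follows from (4). ∎

**Lemma 8 (lower bound).** *For every root and all $x<y$, we have $k(x,y)\gtrsim m[x,y]^{-2}$.*

*Proof.* Let $r=m[x,y]$, and let $M\ge2$ be a constant, to be chosen in terms of $\Delta$. The implicit constants below do not depend on $M$. It suffices to show that $k(x,y)\gtrsim(Mr)^{-2}$.

Let $T=(t_x-Mr,\,t_x+Mr)$, and let $p+1,\dots,q-1$ be the vertices whose intervals meet $T$. Thus $-1\le p<x<y<q\le n$. The vertices whose intervals lie inside $T$ form a nonempty block of mass at most $2Mr$. Every vertex $z$ with $p\le z\le q$ is within two steps of this block. So (5) gives
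$$
m[\max(p,0),\,\min(q,n-1)]\lesssim Mr.\tag{8}
$$

If $p=-1$ or $q=n$, then (5) and (8) give $Mr\gtrsim1$. In this case (6) gives
$$k(x,y)\ge k(0,y)=1/m_0\gtrsim(Mr)^{-2},$$
as required.

Otherwise $(p,x,y,q)$ is a quadrilateral. Denote its sides by $A,B,C,D$ as usual. Put
$$
\Phi(u)=\min\Big\{1,\max\Big\{0,\frac{u}{\log M}\Big\}\Big\},\qquad F(t)=\Phi\Big(\log\frac{|t-t_x|}{r}\Big),
$$
with $F(t_x)=0$. The discretization of $F$ equals $0$ on $B=[x,y]$ and $1$ on $D=[q,p]$.

For each $\tau\in\mathbb R$, the function $u\mapsto|\Phi(u+\tau)-\Phi(u)|$ has integral $|\tau|$ and is at most $|\tau|/\log M$. Its square therefore has integral at most $\tau^2/\log M$. Use (4) and (7), and substitute $s=t_x\pm re^u$ and $t-t_x=\lambda(s-t_x)$. This gives
$$
\begin{aligned}
\operatorname{cap}(B,D)&\lesssim\iint_{\mathbb R^2}\left(\frac{F(s)-F(t)}{s-t}\right)^2ds\,dt\\
&=2\iint_{\mathbb R^2}\frac{\big(\Phi(u+\log|\lambda|)-\Phi(u)\big)^2}{(1-\lambda)^2}\,du\,d\lambda\\
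&\le\frac{2}{\log M}\int_{\mathbb R}\frac{\log^2|\lambda|}{(1-\lambda)^2}\,d\lambda\ \lesssim\ \frac1{\log M}.
\end{aligned}
$$
By Lemma 5, $\operatorname{cap}(A,C)\gtrsim\log M$. By Lemma 7, we can therefore fix $M=M(\Delta)$ so large that $K(A,C)\ge1$.

Finally, (6) gives $k\le k(x,y)$ on $A\times C=[p,x]\times[y,q]$. Together with (8), this yields
$$
1\le K(A,C)\le k(x,y)\,m[p,x]\,m[y,q]\lesssim k(x,y)\,(Mr)^2.\qquad∎
$$

With root $a$, Lemmas 6 and 8 say that
$$
K(a,[b,c])^2\asymp\frac{K(a,b)K(a,c)}{K(b,c)}\tag{9}
$$
for all distinct $a,b,c\in\partial$ in counterclockwise order. This is the factorization (1).

## 4. Proofs of the theorems

*Proof of Theorem 2.* Recall that $L^{-1}=\operatorname{cap}(A,C)$ and $Z\asymp K(A,C)$. So Lemma 5 gives $LL'\asymp1$, and Lemma 7 gives $Z\lesssim L^{-1}\lesssim1+Z$.

For the remaining estimate, take $a$ as the root. By Lemmas 6 and 8 and by (5),
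$$
Y=\left(\frac{k(b,c)}{k(c,d)}\right)^{1/2}\asymp\frac{m[c,d]}{m[b,c]}\asymp\frac{m[c,d]}{m[b,c-1]}.\tag{10}
$$
For $y\in C$, apply (9) to the triple $(y,a,b)$:
$$
K(y,A)\asymp\left(\frac{K(y,a)K(y,b)}{K(a,b)}\right)^{1/2}=m_y\,k(b,y)^{1/2}\asymp\frac{m_y}{m[b,y]}\asymp\log\frac{m[b,y]}{m[b,y-1]}.
$$
The last step holds because $m_y\lesssim m_{y-1}\le m[b,y-1]$. The sum over $y=c,\dots,d$ telescopes, and (10) gives
$$
Z\asymp K(A,C)\asymp\log\left(1+\frac{m[c,d]}{m[b,c-1]}\right)\asymp\log(1+Y).
$$
Here we used that $\log(1+\theta s)\le\theta\log(1+s)$ for $\theta\ge1$ and $s\ge0$. ∎

*Proof of Theorem 1.* Constants may now depend on the assumed bound.

(i) Apply Theorem 2 to $(a,b,c,d)$ and to $(b,c,d,a)$, and recall that $YY'=1$. Each of the following bounds is then equivalent to the next:
$$
Z'\gtrsim1\iff Y'\gtrsim1\iff Y\lesssim1\iff Z\lesssim1\iff L\gtrsim1\iff L'\lesssim1.
$$
Exchanging primed and unprimed quantities shows that the six reverse bounds are also equivalent. Hence if one quantity is of order $1$, all are.

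(ii) Since $Y\lesssim1$, we have $Z\asymp\log(1+Y)\asymp Y$. Since $Z'\gtrsim1$, the bounds $Z'\lesssim1/L'\lesssim1+Z'$ give $Z'\asymp1/L'$. Therefore
$$
\log(1+Y^{-1})=\log(1+Y')\asymp Z'\asymp1/L'\asymp L.
$$
Thus $e^{\beta_2L}\le1+Y^{-1}\le e^{\beta_1L}$ for some constants $\beta_1,\beta_2>0$. Since $1+Y^{-1}\asymp Y^{-1}\asymp Z^{-1}$, the exponential bounds on $Z$ follow. ∎
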